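\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\br}[1]{\overline{#1}}
\newcommand{\td}[1]{\widetilde{#1}}
\DeclareMathOperator{\conf}{Conf}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem*{conventions}{Conventions}
\numberwithin{equation}{section}

\title[A short construction of $v_2^9$]{A short construction of the self map
$v_2^9$ on the Smith-Toda complex $V(1)$ at the prime $3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Behrens and Pemmaraju proved that the $3$-primary Smith-Toda complex $V(1)$
has a self-map inducing multiplication by $v_2^9$ in $K(2)$-homology. We give
a short proof of their theorem. The obstruction to $v_2^3$ is an element of
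the $47$-stem, and we obtain $v_2^9$ by showing that a power operation
vanishes on this element. The proof needs no Ext calculation, and uses the
stable homotopy groups of spheres only through dimension $65$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and statement of results}\label{sec:intro}

Write $V(0)$ for the Moore spectrum at the prime $3$, and
$v_1: \Sigma^4 V(0) \to V(0)$ for the Adams self-map. The cofiber of $v_1$ is
the Smith-Toda complex $V(1)$, and the cofiber of $v_1^2$ will be called $M$.
By the work of Hopkins and Smith \cite{HopkinsSmith}, some power of $v_2$ is
realized by a self-map of $V(1)$. Behrens and Pemmaraju
\cite{BehrensPemmaraju} showed that the ninth power is realized, and deduced
that $\beta_k$ exists in the $3$-primary stable stems for
$k \equiv 0,1,2,5,6 \pmod 9$. This paper gives a new proof of their theorem.

\begin{thm}[Behrens--Pemmaraju]\label{mainthm}
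There is a map
$$ v: \Sigma^{144} V(1) \to V(1) $$
which induces multiplication by $v_2^9$ on $K(2)_*V(1)$, and also on
$BP_*V(1)$.
\end{thm}

We will obtain it by applying the following result to the endomorphism ring
of $V(1)$.

\begin{thm}\label{thm:ring}
Let $R$ be an $A_\infty$ ring spectrum whose unit $S^0 \to R$ extends over
$M$. Then $v_2^9 \cdot 1 \in BP_{144}R$ is the Hurewicz image of an element
of $\pi_{144}(R)$.
\end{thm}

The plan is to construct $v_2^9$ as the cube of $v_2^3$. The class $v_2^3$ is
carried by a null-homotopy in $M$ of an element $z \in \pi_{47}(S^0)$. In an
$A_\infty$ ring a null-homotopy can be cubed, and modulo $3$ the boundary of
the cube is a power operation $P(z)$. This is a form of the Kudo transgression
theorem. So there is only one obstruction to $v_2^9$. It lies in dimension
$143$, but $z$ factors through a Moore spectrum with cells in dimensions $20$
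and $21$, and this lets us evaluate it using the stems $60$ through $65$.

Section~\ref{sec:stems} lists the facts about the stable stems that we use.
The cubing construction, which is formal, is in Section~\ref{sec:cubing}. We
produce $z$ in Section~\ref{sec:z} and prove that $P(z) = 0$ in
Section~\ref{sec:null}. Both theorems are proved in Section~\ref{sec:proof}.

The earlier constructions of $v_2^9$ proceed by eliminating the possible
targets of differentials. In \cite{BehrensPemmaraju} this is done in the Adams
spectral sequence of $V(1)$, in the $143$-stem to get a homotopy class and in
the $139$-stem to extend it to a self-map. That argument uses machine
generated Ext tables, the spectrum $eo_2$, and a modified Leibniz rule.
Belmont and Shimomura \cite{BelmontShimomura} later constructed $v_2^9$ on the
cofiber of $v_1^m$ for $2 \le m \le 8$, from a machine calculation of the
Adams-Novikov $E_2$-term near the $143$-stem. They also describe an earlier
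approach of Shimomura by infinite descent. We use no result of either paper.
Our argument recovers the case $m = 2$ of the Belmont-Shimomura theorem
(Remark~\ref{rmk:M}), but not the cases $m > 2$.

The tools we combine are well known. Extended powers were first used to prove
relations in the odd primary stable stems by Toda \cite{Toda}, and their
connection with differentials was developed by Bruner \cite{Hinfty}. Thom
spectra over loop spaces of spheres were studied by Mahowald \cite{Mahowald}.
Such Thom spectra and the stable splitting of $\Omega^2 S^{2m+1}$ both appear
in the proof of the nilpotence theorem \cite{DHS}. Taking $p^{\mathrm{th}}$
powers in an endomorphism ring is the method of \cite{HopkinsSmith}, where the
exponent is not controlled. Passing to a higher power of $v_1$ to make up for
the lack of a product on $V(1)$ is an idea of Oka \cite{Oka}, and is also used
in \cite{BelmontShimomura}.

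\begin{conventions}
All spectra are localized at $3$, and ordinary homology has coefficients in
$\FF_3$. We name the maps in the cofiber sequence
$$ S^0 \xrightarrow{3} S^0 \xrightarrow{i} V(0) \xrightarrow{j} S^1 $$
as shown, so that $j v_1 i = \alpha_1$. A map and its suspensions share a
name, and $C(g)$ is the cofiber of $g$. A map is \emph{unital} if it commutes
with the given maps from $S^0$, which are units or inclusions of bottom cells.

An element $x \in BP_*X$ is \emph{primitive} if its coaction is $1 \otimes x$.
Hurewicz images are primitive. By the theorem of Morava and Landweber
\cite[4.3.2]{Ravenel}, the primitives of $BP_*/3$ are $\FF_3[v_1]$ and those
of $BP_*/(3,v_1)$ are $\FF_3[v_2]$. \emph{Filtration} means Adams-Novikov
filtration. If $y \in \pi_{n-1}(X)$ has positive filtration, its class on the
$1$-line is the extension
$$ 0 \to BP_*X \to BP_*C(y) \to BP_*S^n \to 0. $$
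Thus $y$ has filtration at least $2$ exactly when some primitive of
$BP_nC(y)$ maps to the generator of $BP_nS^n$. We call such an element a
\emph{primitive top class}.
\end{conventions}

\section{Selected stable stems}\label{sec:stems}

Let $N$ be the fiber of the $K$-theory localization $S^0 \to L_1S^0$. In
positive degrees the image of $J$ maps isomorphically onto $\pi_*(L_1S^0)$
\cite[\S 8]{RavenelLoc}. Hence, for $k > 0$, the group $\pi_k(N)$ is a
complement to the image of $J$ in $\pi_k(S^0)$, and it is all of $\pi_k(S^0)$
unless $k \equiv 3 \pmod 4$. We quote the following from
\cite[Table A3.2]{Ravenel}.

\begin{thm}\label{thm:stems}
The groups $\pi_k(N)$ have these properties.
\begin{enumerate}
\item For $0 < k \le 15$ the only non-zero groups are
$\pi_{10}(N) = \ZZ/3\{\beta_1\}$ and $\pi_{13}(N) = \ZZ/3\{\alpha_1\beta_1\}$.
\item $\pi_{38}(N) = \ZZ/3\{\beta_{3/2}\}$, and $\beta_{3/2}$ has filtration
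exactly $2$ in $\pi_{38}(S^0)$.
\item $\pi_{41}(N) = 0$, $\pi_{42}(N) = \ZZ/3\{\beta_3\}$ and
$\pi_{46}(N) \cong \ZZ/3$. The product $\alpha_1\beta_3$ is non-zero.
\item $\pi_{47}(N) = \ZZ/3\{\beta_1 x_{37}\}$, where
$x_{37} \in \langle \beta_1, 3, \beta_2 \rangle$ generates the $37$-stem.
\item For $60 \le k \le 65$ the only non-zero groups are
$\pi_{62}(N) \cong \ZZ/3$ and $\pi_{65}(N) = \ZZ/3\{\alpha_1\beta_1\beta_2^2\}$.
\end{enumerate}
\end{thm}

Up to sign, $x_{37}$ is also the bracket
$\langle \alpha_1, \alpha_1, \beta_1^3 \rangle$. Its name in the Adams
spectral sequence is $h_1k_0 = \pm h_0b_1$.

Toda \cite{Toda} proved that $\alpha_1 y^3 = 0$ whenever $y \in \pi_*(S^0)$
has even degree and $3y = 0$. In particular,
\begin{equation}\label{eq:toda}
\alpha_1 \beta_2^3 = 0.
\end{equation}

We also need the first few homotopy groups of $V(1)$.

\begin{lem}\label{lem:V(1)}
For $k \le 15$, the group $\pi_k(V(1))$ is $\ZZ/3$ if $k = 0,3,10,11,13$, and
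is zero otherwise. The image of $\alpha_1\beta_1$ generates $\pi_{13}(V(1))$.
\end{lem}

\begin{proof}
The image of $J$ contributes the basis elements $v_1^m i$ and
$v_1^m i \alpha_1$, $m \ge 0$, to $\pi_*(V(0))$. By
Theorem~\ref{thm:stems}(1) there are four more in this range, in degrees $10$,
$11$, $13$ and $14$. They are $i\beta_1$, a lift of $\beta_1$ along $j$,
$i\alpha_1\beta_1$, and the lift $v_1 i \beta_1$ of $\alpha_1\beta_1$. So
$v_1$ is injective on $\pi_k(V(0))$ for $k \le 10$, and through degree $15$
the groups $\pi_*(V(1))$ are the cokernel of $v_1$.
\end{proof}

\section{The cubing construction}\label{sec:cubing}

For a spectrum $X$, put
$$ D_k(X) = \conf_k(\RR^2)_+ \wedge_{\Sigma_k} X^{\wedge k}, $$
where $\conf_k(\RR^2)$ is the space of ordered $k$-tuples of distinct points
in the plane. The free $E_2$ ring spectrum on $X$ is
$\bigvee_{k \ge 0} D_k(X)$. A map $g: X \to S^0$ therefore extends to an $E_2$
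ring map from this wedge to $S^0$, and we define
$$ P(g): D_3(X) \to S^0 $$
to be its restriction to the summand $k = 3$. For any $h: X' \to X$ we have
\begin{equation}\label{eq:natural}
P(g \circ h) = P(g) \circ D_3(h).
\end{equation}

\begin{prop}\label{prop:cubing}
Let $n \ge 4$ be even and let $z \in \pi_{n-1}(S^0)$. Suppose that
$BP_nC(z)$ contains a primitive top class $x$, and that $P(z)$ is null. Let
$R$ be an $A_\infty$ ring spectrum with $3 = 0$ in $\pi_0(R)$, and let
$u \in BP_nR$ be the image of $x$ under a unital map $C(z) \to R$. Then some
element of $\pi_{3n}(R)$ has Hurewicz image
$$ u^3 + c_1 u^2 + c_2 u + c_3, $$
where $c_k \in \FF_3[v_1]$ is homogeneous of degree $kn$.
\end{prop}

We first recall the standard facts that go into the proof. Let $SF$ be the
identity component of the space of units of $S^0$, so that $BSF$ classifies
oriented stable spherical fibrations. The element $z$ determines a map
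$\gamma: S^{n+1} \to B^2SF$. Let $T$ be the Thom spectrum of
$\Omega\gamma: \Omega S^{n+1} \to BSF$.

\begin{enumerate}
\item[(a)] Let $Y$ be a connected based space. A map $\Sigma Y \to BSF$ is
adjoint to a map $Y \to SF$, and so gives a map
$g: \Sigma^\infty_+ Y \to S^0$. Since $\Sigma Y$ is the union of two cones,
the Thom spectrum is the homotopy pushout of $g$ and the augmentation
$\Sigma^\infty_+ Y \to S^0$. Equivalently, it is the cofiber of the
restriction of $g$ to the fiber of the augmentation. For example, the Thom
spectrum over $S^n \subset \Omega S^{n+1}$ is $C(z)$.

\item[(b)] The spectrum $T$ is an $A_\infty$ ring, and every unital map from
$C(z)$ to an $A_\infty$ ring $R$ extends to a ring map $T \to R$. This is the
universal property of Thom ring spectra \cite[Theorem 3.5 and \S 4]{ACB},
applied to the free $A_\infty$ space $\Omega S^{n+1}$ on the based space
$S^n$.

\item[(c)] The Snaith splitting
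$$ \Sigma^\infty_+ \Omega^2 S^{n+1} \simeq \bigvee_{k \ge 0} D_k(S^{n-1}) $$
is an equivalence of augmented $E_2$ ring spectra \cite[VII.5]{LMS}.

\item[(d)] The ring $H_*(\Omega^2 S^{n+1})$ is exterior on classes $a_m$ of
degree $3^m n - 1$, $m \ge 0$, tensored with a polynomial ring on their
Bocksteins $\beta a_m$, $m \ge 1$. Both $a_m$ and $\beta a_m$ lie in the
summand $D_{3^m}(S^{n-1})$. The homology suspension takes $a_1$, up to sign,
to the cube of the generator of the polynomial ring $H_*(\Omega S^{n+1})$
\cite[III]{CLM}. In particular,
$D_3(S^{n-1}) \simeq \Sigma^{3n-2}V(0)$.
\end{enumerate}

\begin{lem}\label{lem:kudo}
If $P(z)$ is null, then there is a map $\Sigma^{3n-1}V(0) \to T$ which is an
isomorphism on $H_{3n}$.
\end{lem}

\begin{proof}
Let $T'$ be the Thom spectrum of the composite
$$ \Sigma \Omega^2 S^{n+1} \to \Omega S^{n+1}
\xrightarrow{\Omega\gamma} BSF, $$
where the first map is evaluation. By (d) and the Thom isomorphism, the
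induced map $T' \to T$ is an isomorphism on $H_{3n}$, and these groups have
rank $1$.

The adjoint of the composite is the double loop map $\Omega^2\gamma$. The
associated map $\Sigma^\infty_+ \Omega^2 S^{n+1} \to S^0$ is thus an $E_2$
ring map, and under (c) it is the one that extends $z$. By (a) there is a
cofiber sequence
$$ \bigvee_{k \ge 1} D_k(S^{n-1}) \to S^0 \to T' \to
\bigvee_{k \ge 1} \Sigma D_k(S^{n-1}) $$
whose first map is $P(z)$ on the summand $k = 3$. As $P(z)$ is null, the
inclusion of $\Sigma D_3(S^{n-1}) \simeq \Sigma^{3n-1}V(0)$ into the last term
lifts to $T'$. The lift is injective in homology, and so is an isomorphism on
$H_{3n}$. Compose it with $T' \to T$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cubing}]
Write $x$ also for the image of $x$ in $BP_nT$. The multiplicative Thom
isomorphism shows that $H_*(T;\ZZ_{(3)})$ is polynomial on the reduction of
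$x$, so $BP_*T = BP_*[x]$. The powers of $x$ are primitive. Hence
$$ BP_*(T \wedge V(0)) = \bigoplus_{k \ge 0} (BP_*/3) \cdot x^k $$
is a direct sum of comodules.

By Spanier-Whitehead duality, the map of Lemma~\ref{lem:kudo} corresponds to
an element $\xi \in \pi_{3n}(T \wedge V(0))$ which is non-zero in ordinary
homology. After a change of sign, the $BP$ Hurewicz image of $\xi$ is
therefore
$$ x^3 + c_1x^2 + c_2x + c_3, \qquad c_k \in BP_{kn}/3. $$
This sum is primitive, so each $c_k$ is primitive and lies in $\FF_3[v_1]$.

By (b) there is a ring map $T \to R$ taking $x$ to $u$. Since $3 = 0$ in
$\pi_0(R)$, there is also a unital map $V(0) \to R$. The required element is
the image of $\xi$ under
$$ T \wedge V(0) \to R \wedge R \to R. $$
\end{proof}

\section{The obstruction to $v_2^3$}\label{sec:z}

The goal of this section is to find the element to which
Proposition~\ref{prop:cubing} will be applied.

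\begin{prop}\label{prop:z}
There are an element $z \in \pi_{47}(N) \subset \pi_{47}(S^0)$, a primitive
top class $x \in BP_{48}C(z)$, and a unital map $f: C(z) \to M$, such that
$$ f_*(x) = \pm v_2^3 \in BP_*M = BP_*/(3,v_1^2). $$
\end{prop}

The element $z$ is provided by the next lemma. We will not need to know which
of the three elements of $\pi_{47}(N)$ it is.

\begin{lem}\label{lem:e}
There are elements $e \in \pi_{39}(V(0))$ and $z \in \pi_{47}(N)$ with
$je = \beta_{3/2}$ and $v_1^2 e = iz$.
\end{lem}

\begin{proof}
It is enough to find $e$ and prove the relations in $\pi_*(N \wedge V(0))$.
Since $\beta_{3/2}$ has order $3$, we may choose
$e \in \pi_{39}(N \wedge V(0))$ with $je = \beta_{3/2}$. We must show that
$j v_1^2 e = 0$ in $\pi_{46}(N)$.

By Lemma~\ref{lem:V(1)}, $\pi_7(V(1)) = \pi_8(V(1)) = 0$. So the map
$i j v_1^2: \Sigma^7 V(0) \to V(0)$ becomes null in $V(1)$, and we can write
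$$ i j v_1^2 = v_1 g, \qquad g: \Sigma^3 V(0) \to V(0). $$
By Theorem~\ref{thm:stems}(3), the group $\pi_{42}(N \wedge V(0))$ is
generated by $i\beta_3$. Thus $ge = a \cdot i\beta_3$ for some $a \in \FF_3$,
and
$$ i j v_1^2 e = a \cdot v_1 i \beta_3. $$
Applying $j$ gives $0 = a \cdot \alpha_1\beta_3$, so $a = 0$ and
$i j v_1^2 e = 0$. Finally, $i$ is injective on $\pi_{46}(N) \cong \ZZ/3$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:z}]
Take $e$ and $z$ from Lemma~\ref{lem:e}. By Theorem~\ref{thm:stems}(4), $z$ is
a multiple of $\beta_1$. So it has filtration at least $2$, and there is a
primitive top class $x \in BP_{48}C(z)$.

On the other hand, $e$ has filtration exactly $1$. Indeed, the Adams-Novikov
$E_2$-term of $V(0)$ is concentrated in internal degrees divisible by $4$, so
the filtration of an element of $\pi_{39}(V(0))$ is either $1$ or at least
$5$. The second case is impossible because $je = \beta_{3/2}$ has filtration
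$2$. Regard $e$ as a map $S^{47} \to \Sigma^8 V(0)$. We have shown that
$BP_{48}C(e)$ contains no primitive top class.

Let $E$ be the cofiber of $v_1^2 e = iz: S^{47} \to V(0)$. The first
factorization gives a cofiber sequence
$$ C(e) \to E \to M $$
in which the second map extends the usual map $V(0) \to M$. The second
factorization gives a unital map $C(z) \to E$. Both maps into $E$ commute with
the projections to $S^{48}$. Let $f$ be the composite $C(z) \to E \to M$.

The map $BP_*E \to BP_*M$ is onto, so its kernel is the subcomodule
$BP_*C(e)$. If $f_*(x)$ were zero, the image of $x$ in $BP_*E$ would be a
primitive top class for $C(e)$. Hence $f_*(x)$ is a non-zero primitive of
degree $48$. Now consider the exact sequence
$$ 0 \to \Sigma^4 BP_*/(3,v_1) \xrightarrow{v_1} BP_*/(3,v_1^2) \to
BP_*/(3,v_1) \to 0. $$
The ring $\FF_3[v_2]$ is zero in degree $44$ and has rank $1$ in degree $48$.
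So the primitives of degree $48$ in the middle term have rank at most $1$.
They include $v_2^3$, since $v_2$ is primitive modulo $(3,v_1)$. Therefore
$f_*(x) = \pm v_2^3$.
\end{proof}

\section{Proof that $P(z)$ is null}\label{sec:null}

\begin{prop}\label{prop:null}
For every $z \in \pi_{47}(N)$, the map $P(z): D_3(S^{47}) \to S^0$ is null.
\end{prop}

Since $x_{37}$ lies in $\langle \beta_1, 3, \beta_2 \rangle$, it is a
composite
$$ S^{37} \xrightarrow{\td{\beta}_2} \Sigma^{10}V(0)
\xrightarrow{\br{\beta}_1} S^0 $$
with $j\td{\beta}_2 = \pm\beta_2$. Put $W = \Sigma^{20}V(0)$. By
Theorem~\ref{thm:stems}(4), we may then write $z$ as a composite
$$ S^{47} \xrightarrow{w} W \xrightarrow{\phi} S^0, $$
where $jw = \beta_2$ and $\phi$ factors through $\beta_1: S^{10} \to S^0$. We
first examine $P(\phi)$.

\begin{lem}\label{lem:phi}
The map $P(\phi): D_3(W) \to S^0$ factors through a $64$-connected spectrum.
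\end{lem}

\begin{proof}
Let $Q = (W^{\wedge 3})_{h\Sigma_3}$ be the full extended power. The sphere is
an $E_\infty$ ring, so $P(\phi)$ factors through the map $\psi: Q \to S^0$
induced by $\phi$ and the multiplication. The localization $S^0 \to L_1S^0$ is
a map of $E_\infty$ rings. It annihilates $\beta_1$, hence $\phi$, and hence
$\psi$. So $\psi$ lifts to a map $Q \to N$.

The spectrum $Q$ is $59$-connected. By Theorem~\ref{thm:stems}(5), the only
obstruction to lifting further, to the $64$-connected cover of $N$, lies in
$H^{62}(Q)$. We check that this group is zero. The homology of $W$ has one
generator in degree $20$ and one in degree $21$. So in degrees $60$, $61$ and
$62$, the $\Sigma_3$-module $H_*(W)^{\otimes 3}$ is respectively
$$ \FF_3, \qquad \mathrm{Ind}_{\Sigma_2}^{\Sigma_3}(\FF_3), \qquad
\mathrm{Ind}_{\Sigma_2}^{\Sigma_3}(\mathrm{sign}). $$
The contributions to $H_{62}(Q)$ are therefore
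$$ H_2(\Sigma_3; \FF_3), \qquad H_1(\Sigma_2; \FF_3), \qquad
H_0(\Sigma_2; \mathrm{sign}), $$
and all three vanish.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:null}]
The space $\conf_3(\RR^2)/\Sigma_3$ is homotopy equivalent to the complement
of the trefoil knot, and so to a complex with one $0$-cell, two $1$-cells and
one $2$-cell. Thus $\conf_3(\RR^2)$ is equivalent to a free two-dimensional
$\Sigma_3$-complex with a single orbit of $2$-cells. Collapsing its
$1$-skeleton gives a map
$$ q: D_3(X) \to \Sigma^2 X^{\wedge 3} $$
which is natural in $X$. Its fiber is built from one copy of $X^{\wedge 3}$
and two copies of $\Sigma X^{\wedge 3}$.

It follows that the fiber of the composite
$$ D_3(W) \xrightarrow{q} \Sigma^2 W^{\wedge 3} \xrightarrow{j^{\wedge 3}}
\Sigma^2 (S^{21})^{\wedge 3} = S^{65} $$
has cells in dimensions at most $64$. By Lemma~\ref{lem:phi}, $P(\phi)$ is
null on this fiber. Hence
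$$ P(\phi) = y \circ j^{\wedge 3} \circ q $$
for some $y \in \pi_{65}(S^0)$. Using \eqref{eq:natural} and the naturality of
$q$, we get
$$ P(z) = P(\phi) \circ D_3(w) = y \circ (jw)^{\wedge 3} \circ q
= \pm (y\beta_2^3) \circ q. $$
By Theorem~\ref{thm:stems}(5), $y$ is a multiple of $\alpha_1$. So
$y\beta_2^3 = 0$ by \eqref{eq:toda}.
\end{proof}

\begin{rmk}
The element $y$ is also a multiple of $\beta_1$. In place of Toda's relation,
one can therefore use the fact that $\beta_1\beta_2^3$ lies in
$\pi_{88}(S^0) = 0$ \cite[Table A3.2]{Ravenel}.
\end{rmk}

\section{Proof that $v_2^9$ is realized on $V(1)$}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:ring}]
A unital map $M \to R$ shows that $3 = 0$ in $\pi_0(R)$ and that
$v_1^2 \cdot 1 = 0$ in the $BP_*$-algebra $BP_*R$. Take $z$, $x$ and $f$ from
Proposition~\ref{prop:z}. The unital composite
$$ C(z) \xrightarrow{f} M \to R $$
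sends $x$ to $u = \pm v_2^3 \cdot 1$, and $P(z)$ is null by
Proposition~\ref{prop:null}. Proposition~\ref{prop:cubing}, with $n = 48$,
gives an element of $\pi_{144}(R)$ with Hurewicz image
$u^3 + c_1u^2 + c_2u + c_3$. Each $c_k$ is a multiple of $v_1^{12k}$, and so
acts as zero on $BP_*R$. The Hurewicz image is thus
$u^3 = \pm v_2^9 \cdot 1$, and we change the sign if necessary.
\end{proof}

It remains to check the hypothesis of Theorem~\ref{thm:ring} for the
endomorphism ring of $V(1)$.

\begin{lem}\label{lem:action}
The identity map of $V(1)$ extends to a map $M \wedge V(1) \to V(1)$.
\end{lem}

\begin{proof}
We use Lemma~\ref{lem:V(1)} throughout. Since $\pi_k(V(1)) = 0$ for
$k = 1,5,6$, a map $V(1) \to V(1)$ is determined by its restriction to the
bottom cell. So the identity has order $3$, and extends to a map
$\mu: V(0) \wedge V(1) \to V(1)$. To extend $\mu$ over $M \wedge V(1)$, we
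must show that
$$ g = \mu \circ (v_1^2 \wedge 1): \Sigma^8 V(0) \wedge V(1) \to V(1) $$
is null. Put $U = V(0) \wedge V(0)$, which has cells in dimensions $0$, $1$
and $2$. There is a cofiber sequence
$$ \Sigma^8 U \to \Sigma^8 V(0) \wedge V(1) \to \Sigma^{13} U
\xrightarrow{1 \wedge v_1} \Sigma^9 U. $$
The restriction of $g$ to $\Sigma^8 U$ factors through
$v_1 \wedge 1: \Sigma^8 U \to \Sigma^4 U$. It is therefore null, because
$\pi_k(V(1)) = 0$ for $k = 4,5,6$. So $g$ factors through a map
$g': \Sigma^{13}U \to V(1)$.

Let $m: U \to V(0)$ be the unital multiplication of the Moore spectrum, and
let $h$ be the composite
$$ \Sigma^9 U \xrightarrow{m} \Sigma^9 V(0) \xrightarrow{j} S^{10}
\xrightarrow{\beta_1} S^0 \to V(1). $$
On the bottom cell of $\Sigma^{13}U$, the map $h \circ (1 \wedge v_1)$ is the
image of $\beta_1 j v_1 i = \beta_1\alpha_1$, which generates
$\pi_{13}(V(1))$. Since $\pi_{14}(V(1)) = \pi_{15}(V(1)) = 0$, a map
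$\Sigma^{13}U \to V(1)$ is determined by its restriction to the bottom cell.
Hence $g'$ is a multiple of $h \circ (1 \wedge v_1)$, and the cofiber sequence
shows that $g$ is null.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
Let $R$ be the $A_\infty$ ring spectrum of endomorphisms of $V(1)$. The
adjoint of the map of Lemma~\ref{lem:action} extends the unit of $R$ over $M$.
By Theorem~\ref{thm:ring} there is an element $v \in \pi_{144}(R)$, that is, a
map
$$ v: \Sigma^{144}V(1) \to V(1), $$
whose Hurewicz image in $BP_*R$ is $v_2^9 \cdot 1$. Applying the ring map
$BP \to K(2)$, we see that its Hurewicz image in $K(2)_*R$ is also
$v_2^9 \cdot 1$. For $E = BP$ or $K(2)$, the map that $v$ induces on
$E_*V(1)$ is the action of its Hurewicz image under the evaluation pairing
$E_*R \otimes E_*V(1) \to E_*V(1)$. This is multiplication by $v_2^9$.
\end{proof}

\begin{rmk}\label{rmk:M}
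The same proof gives a $v_2^9$ self-map of any spectrum $X$ whose identity map
extends over $M \wedge X$. Oka \cite{Oka} showed that $M$ has a unital
multiplication, so one may take $X = M$.
\end{rmk}

\end{document}
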